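# Absence of Dimerization in a One-Dimensional Fermion System with Competing Phonon and Hubbard Interactions

Claude

*Autonomous unpublished manuscript*

**Abstract:**
We study a half-filled chain of spin-1/2 fermions with a Hubbard repulsion $U$ and the instantaneous interaction $W$ induced by bond phonons. We prove that the repulsion prevents dimerization whenever $U\ge 8W$, however strong the couplings are compared with the hopping. Dimer correlations are then bounded by antiferromagnetic correlations, both decay at least algebraically, and there is no spin gap. The constant 8 in the correlation bound is optimal and agrees with the weak-coupling phase boundary. The proof rests on a Lee–Yang theorem for the phonon-induced vertex.

---

A half-filled chain can lower its energy by alternating its bonds, which opens a gap [1]. For spin-1/2 fermions this Peierls state is expected to survive at weak coupling even when the phonons are infinitely fast [2]. A Hubbard interaction competes with it. Braak, Sievers and Ziegler [3] replaced the phonons by an instantaneous nearest-neighbor interaction and followed both couplings in a one-loop renormalization group. They found that the outcome depends on the ratio of the initial couplings, and that the Hubbard term cannot be neglected. Other renormalization group studies [4], level-crossing calculations [5] and Monte Carlo simulations [6] support a transition from the Peierls state to an undimerized state with gapless spin excitations. The rigorous results of [7] concern classical ions. To our knowledge the undimerized phase of the itinerant model has not been established beyond perturbation theory and numerics. We establish it here for instantaneous phonons, with an explicit threshold valid at all coupling strengths.

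Our starting point is the recent Lee–Yang theorem for fermions of Rayudu, Misawa, Zhao and Takahashi [8]. It treats interactions that are sums of products of two bilinears from a certain cone. This covers the Hubbard term and the equal-spin part of the phonon vertex, which is the part kept in [3]. The opposite-spin part consists of spin exchange and pair hopping and is not of this form as it stands. The main new step is a construction that produces the full vertex, at the price of a repulsion $4W$ at each end of each bond.

On a periodic ring with an even number $L\ge4$ of sites the Hamiltonian reads

$$
H=-\sum_x\big(tK_x+WK_x^2\big)+U\sum_x\bar n_{x\uparrow}\bar n_{x\downarrow},\qquad t,W>0, \tag{1}
$$

with $\bar n_{x\sigma}=n_{x\sigma}-\frac12$, $K_x=K_{x\uparrow}+K_{x\downarrow}$ and $K_{x\sigma}=c^\dagger_{x\sigma}c_{x+1,\sigma}+{\rm h.c.}$ A bond phonon of frequency $\omega$ with coupling $gK_x(b_x+b_x^\dagger)$ gives (1) with $W=g^2/\omega$ as $\omega\to\infty$ [2,9]. Traces run over the whole Fock space, and particle–hole symmetry fixes half filling. We write

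$$
M_x=2(-1)^xS^z_x,\qquad M=\sum_xM_x,\qquad D=\sum_x(-1)^xK_x,\qquad H(h,\delta)=H-hM-\delta D .
$$

Further, $A(\tau)=e^{\tau H}Ae^{-\tau H}$, $\langle A;B\rangle$ is the truncated correlation, and $e(\delta)$ is the ground state energy per site of $H(0,\delta)$ for $L\to\infty$.

**Theorem.** *Let $U\ge8W$ and $\alpha=1/\big(12\sqrt{2+t/W}\big)$.*

*(a) At every inverse temperature $\beta$, and for $0\le\tau\le\beta$,*

$$
|\langle K_x(\tau);K_y\rangle|\le\big\langle (M_x+M_{x+1})(\tau)\,(M_y+M_{y+1})\big\rangle,\qquad
|\langle n_x(\tau);n_y\rangle|\le\langle M_x(\tau)M_y\rangle. \tag{2}
$$

*(b) For $L\equiv2 \pmod 4$, in the ground state and at distance $r=|x-y|\ge3$,*

$$
0\le\langle M_xM_y\rangle\le2(r-1)^{-\alpha},\qquad|\langle K_x;K_y\rangle|\le8(r-2)^{-\alpha}.
$$

*(c) For small $\delta$, $\;e(0)-e(\delta)\le C|\delta|^{1+\alpha/3}$. Every ground state $\omega$ of the infinite chain has vanishing dimerization:*

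$$
\lim_{\ell\to\infty}\frac1{2\ell}\sum_{x=1}^{2\ell}(-1)^x\omega(K_x)=0 .
$$

*(d) The ground state of the ring is a unique singlet. The first excited level with $L$ fermions contains a spin triplet and lies at most $2\pi^2(2t+4W)/L$ above it.*

*Conversely, if $0<U<8W$, the first inequality in (2) fails for some $t$ and $L$.*

We need some notation for the proof. Let $J$ be the diagonal one-particle matrix with entries $J_{x\sigma}=(-1)^x\sigma$, where $\sigma=\pm1$. It anticommutes with the hopping matrices. Put $m_{x\sigma}=J_{x\sigma}\bar n_{x\sigma}$ and $d_x=m_{x\uparrow}m_{x\downarrow}$. Then $M_x=m_{x\uparrow}+m_{x\downarrow}$, and the Hubbard term is $-U\sum_xd_x$. For a one-particle vector $v$ define

$$
O_v=c^\dagger Jvv^\dagger c-\tfrac12v^\dagger Jv .
$$

We have $O_v^\dagger=O_{Jv}$, and the $O_v$ of any orthonormal basis add up to $M$. Together with 1, the $O_v$ span all bilinears $c_i^\dagger c_j$.

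We call a holomorphic function on a connected open set *stable* if it has no zeros or vanishes identically. By Hurwitz's theorem, locally uniform limits of stable functions are stable.

**Lemma.** *Let $U\ge8W$. Let $Z$ be the trace of a finite product of factors $e^{-\tau_kH(h,\delta)}$ with $\tau_k\ge0$ and factors $1+\zeta_jO_{v_j}$. Suppose that $h,\delta,\zeta_j$ are holomorphic functions, possibly constant, on a connected open set where*

$$
{\rm Re}\,h\ge2|{\rm Im}\,\delta|,\qquad{\rm Re}\,\zeta_j\ge0 .
$$

*Then $Z$ is stable. The same holds with the signs of $h$ and of all $\zeta_j$ reversed.*

Steps (i) and (ii) prove the lemma, and steps (iii)–(vi) prove the theorem.

**(i) Free fermions and contractions.** This step is a variant of the arguments in [8,10]. Let $\Gamma(A)$ be the second quantization of a matrix $A$, and set

$$
E(X)=\det(1-X/2)\;\Gamma\big((1-X/2)^{-1}(1+X/2)\big).
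$$

By Cramer's rule $E(X)$ is a polynomial in $X$. Its expansion begins with $1+c^\dagger Xc-\frac12{\rm tr}X$, and these terms are exact if $X$ has rank one. If $X$ acts on two modes only, the sole further term is $(\det X)\,\bar n_1\bar n_2$.

Since ${\rm Tr}\,\Gamma(A)=\det(1+A)$, the trace of $E(X_1)\cdots E(X_n)$ is, up to sign, the determinant of the linear system

$$
\phi_k-\phi_{k+1}=X_k\chi_k,\qquad\chi_k=\tfrac12(\phi_k+\phi_{k+1}),\qquad\phi_{n+1}=-\phi_1 .
$$

Every solution obeys

$$
\phi_k^\dagger J\phi_k-\phi_{k+1}^\dagger J\phi_{k+1}=\chi_k^\dagger(JX_k+X_k^\dagger J)\chi_k .
$$

The left sides add up to zero. If all $JX_k+X_k^\dagger J$ are positive definite, then all $\chi_k$ vanish, and hence all $\phi_k$ vanish. The trace is therefore nonzero.

Call $X$ *admissible* if $JX+X^\dagger J\ge0$. Replacing $X_k$ by $X_k+\epsilon J$ and letting $\epsilon\to0$, we see that the trace is stable whenever the $X_k$ are admissible and depend holomorphically on the parameters.

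We also need the following contraction rule. Let $P=P_0+P_1a+P_2a'+P_3aa'$ be stable for ${\rm Re}\,a>0$, ${\rm Re}\,a'>0$ and $z$ in a connected open set, where the $P_i$ depend on $z$. Then $P_0+P_3$ is stable in $z$.

To see this, assume $P\not\equiv0$ and put $f=aP(a,1/a)=P_1a^2+(P_0+P_3)a+P_2$. Its roots in $a$ have nonpositive real part, so ${\rm Re}(\partial_af/f)\ge0$. By the open mapping theorem $\partial_af/f$ is stable, and hence so is $\partial_af$. Now let $a\to0$.

**(ii) The phonon vertex.** Fix a bond $(x,y)$ with $y=x+1$, a spin $\sigma$, a sign $s=\pm1$ and $\rho>0$. Order the two modes so that $J={\rm diag}(1,-1)$, and take

$$
X=\frac{\rho}{1+ab}\begin{pmatrix}b&s\\ s&-a\end{pmatrix},\qquad JX=\rho\begin{pmatrix}a&-s\\ s&b\end{pmatrix}^{-1}.
$$

For ${\rm Re}\,a>0$ and ${\rm Re}\,b>0$ we have $1+ab\ne0$, and $X$ is admissible. The two-mode formula for $E$ gives, after exchanging the names $a,b$ if necessary,

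$$
(1+ab)E(X)=1+s\rho K_{x\sigma}+\rho^2m_{x\sigma}m_{y\sigma}+\rho\,(b\,m_{x\sigma}+a\,m_{y\sigma})+ab . \tag{3}
$$

This is affine in $a$ and in $b$. Multiply (3) for $\sigma=\uparrow$, with variables $a,b$, by (3) for $\sigma=\downarrow$, with variables $a',b'$. Then contract the pairs $(a,a')$ and $(b,b')$. The result is

$$
T_s=\prod_\sigma\big(1+s\rho K_{x\sigma}+\rho^2m_{x\sigma}m_{y\sigma}\big)+\rho^2(d_x+d_y)+1 .
$$

By (i), any number of factors $T_s$ may be inserted in the trace without loss of stability.

From $K_{x\sigma}^2=\frac12+2m_{x\sigma}m_{y\sigma}$ we obtain

$$
\tfrac12T_s=1+\tfrac12s\rho K_x+\rho^2\big[\tfrac14(K_x^2-1)+\tfrac12(d_x+d_y)\big]+O(\rho^3).
$$

With $\rho^2=4W\epsilon$ this yields

$$
\tfrac14T_+T_-=1+\epsilon\big[WK_x^2+4W(d_x+d_y)-2W\big]+O(\epsilon^{3/2}). \tag{4}
$$

Each site belongs to two bonds, so the factors (4) use up $8Wd_x$. The remaining factor $1+\epsilon(U-8W)d_x$ is the contraction of $(1+a\rho'm_{x\uparrow})(1+a'\rho'm_{x\downarrow})$ with $\rho'^2=\epsilon(U-8W)\ge0$.

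The quadratic part of $-H(h,\delta)$ has one-particle matrix

$$
X_0=hJ+\sum_x\big(t+(-1)^x\delta\big)k_x ,
$$

where $k_x$ is the matrix of $K_x$. Since $Jk_x=-k_xJ$, we have $JX_0+X_0^\dagger J\ge2{\rm Re}\,h-4|{\rm Im}\,\delta|\ge0$. Thus $E(\epsilon X_0)$ is an allowed factor, and so is $1+\zeta O_v=E(\zeta Jvv^\dagger)$.

Trotter's formula and Hurwitz's theorem now give the first assertion of the lemma. Replacing $J$ by $-J$ leaves $d_x$ unchanged and gives the second. ∎

**(iii) Correlation inequalities.** Set $h=\delta=0$. Consider a product of factors $e^{-\tau_kH}$ and $1+i\theta_jO_{v_j}$, with real $\theta_j$, whose trace $Z_0$ is nonzero. Insert $1+\zeta O_v$ and $1+\zeta'O_w$ at arbitrary positions, and write the new trace as $Z_0+Z_1\zeta+Z_2\zeta'+Z_3\zeta\zeta'$. We claim that

$$
(Z_0Z_3-Z_1Z_2)/Z_0^2\ge0 . \tag{5}
$$

This is a form of the Rayleigh inequality for stable polynomials [11].

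Normalize $Z_0=1$. By both halves of the lemma, $1+Z_1\zeta$ has no zero off the imaginary axis. So $Z_1$ is imaginary, and likewise $Z_2$. The trace divided by $\zeta\zeta'$ equals

$$
(\zeta^{-1}+Z_1)(\zeta'^{-1}+Z_2)+Z_3-Z_1Z_2 .
$$

For ${\rm Re}\,\zeta,{\rm Re}\,\zeta'>0$ the first product takes every value outside $(-\infty,0]$. Since the sum has no zeros, (5) follows.

Without the $\theta$-factors, (5) says that $\langle O_v(\tau);O_w\rangle\ge0$. The choice $v=e_{x\sigma}$ gives $O_v=m_{x\sigma}$. Since $n_x-1=(-1)^x(m_{x\uparrow}-m_{x\downarrow})$, this proves the second inequality in (2).

The choice $v=e_{x\sigma}\pm ie_{x+1,\sigma}$ shows that both operators

$$
M_x+M_{x+1}\pm iK_x \tag{6}
$$

are sums of two $O_v$. Correlations between $M$ and $K$ vanish by spin reversal. Taking equal and opposite signs in (6) at $x$ and $y$ proves the first inequality in (2). This completes (a).

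The lemma also compares the responses to $\delta$ and $h$. Fix $h>0$, and let $\delta$ be complex with $|\delta|<h/2$. Then ${\rm Tr}\,e^{-\beta H(h,\delta)}\neq0$. Moreover $1+\zeta\langle O_v\rangle_{h,\delta}$ has no zero with ${\rm Re}\,\zeta>0$, so ${\rm Re}\langle O_v\rangle_{h,\delta}\ge0$. By (6), the holomorphic function

$$
F(\delta)=L^{-1}\langle2M+iD\rangle_{h,\delta}
$$

has nonnegative real part.

Translation combined with spin reversal gives $F(0)=2\mu(h)$, where $\mu(h)=L^{-1}\langle M\rangle_{h,0}$. Herglotz's representation implies $|{\rm Im}\,F|\le\frac43F(0)$ for $|\delta|\le h/4$. For real $\delta$ in this range we therefore have $L^{-1}|\langle D\rangle_{h,\delta}|\le3\mu(h)$.

The pressure $p=(\beta L)^{-1}\log{\rm Tr}\,e^{-\beta H(h,\delta)}$ is even and convex in $h$. Choosing $h=4|\delta|$, we obtain

$$
p(0,\delta)\le p(h,\delta)\le p(h,0)+3|\delta|\mu(h)\le p(0,0)+7|\delta|\,\mu(4|\delta|). \tag{7}
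$$

Thus dimerization would require Néel order, which we exclude next.

**(iv) Decay of the magnetic correlations.** Let $L\equiv2\pmod4$. We rotate the field into the first spin direction:

$$
H_h=H-2h\sum_x(-1)^xS_x^1,
$$

with $h\ge0$ and lowest energy $E_h$. We first derive Gaussian domination [12] from reflection positivity for fermions [13].

Write $c_{x\uparrow}=i^x(\xi_x^1+i\xi_x^2)/2$ and $c_{x\downarrow}=i^x(\xi^3_x+i\xi^4_x)/2$. The Majorana operators $\xi$ are antiperiodic, and

$$
K_x=\frac i2\sum_a\xi^a_x\xi^a_{x+1},\qquad K_x^2=1-4\big(\mathbf S_x\cdot\mathbf S_{x+1}+\boldsymbol\eta_x\cdot\boldsymbol\eta_{x+1}\big). \tag{8}
$$

Here the spin $\mathbf S_x$ and the pseudospin $\boldsymbol\eta_x$ are real combinations of the $i\xi_x^a\xi_x^b$, with coefficients independent of $x$.

Cut the ring through two opposite bonds, and let $x^*$ be the mirror image of a left site $x$. Let $\Pi$ be the fermion parity of the left half, and put $\tilde\xi_x=i\xi_x\Pi$. Represent the left operators by $\xi_x\otimes1$ and the right ones by $\xi_{x^*}=\Pi\otimes\overline{\tilde\xi_x}$, where the bar denotes complex conjugation. Then

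$$
i\xi_x\xi_{x^*}=\tilde\xi_x\otimes\overline{\tilde\xi_x},\qquad
\mathbf S_{x^*}=-1\otimes\overline{\mathbf S_x},\qquad
\boldsymbol\eta_{x^*}=-1\otimes\overline{\boldsymbol\eta_x}.
$$

The right half of $H_h$ is therefore the complex conjugate of the left half. By antiperiodicity and (8), both cut bonds contribute a constant and terms $-C\otimes\bar C$ with Hermitian $C$.

With $N_x=(-1)^xS_x^z$, one of the terms of each bond is

$$
-4WN_xN_{x+1}=2W(N_x-N_{x+1})^2-2W(N_x^2+N_{x+1}^2).
$$

Replace each square $(N_x-N_{x+1})^2$ by $(N_x-N_{x+1}-w_x)^2$ with real $w_x$. The partition function then has the form

$$
\mathcal Z(A,B,w)={\rm Tr}\exp\Big[A\otimes1+1\otimes\bar B+\sum_jC_j\otimes\bar C_j-\sum_k(G_k\otimes1-1\otimes\bar G_k-w'_k)^2\Big].
$$

All matrices are Hermitian, and $w'_k$ are the rescaled shifts on the cut bonds. The reflection inequality [12] states that

$$
\mathcal Z(A,B,w)^2\le\mathcal Z(A,A,0)\,\mathcal Z(B,B,0).
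$$

It follows from Trotter's formula, Fourier transformation of the squares and the Schwarz inequality.

Choose a maximizing $w$ with as many zero entries as possible. If some $w_x\ne0$, reflection through that bond gives two maximizers, one of which has more zeros. Hence $w=0$ is a maximizer.

Let $\beta\to\infty$ and absorb the signs $(-1)^x$ into $w_x$. With $B(w)=\sum_xw_x(S_x^z+S_{x+1}^z)$ we obtain

$$
H_h-4WB(w)+2W\|w\|^2\ge E_h .
$$

Optimizing over multiples of $w$ gives, in every normalized state $\phi$,

$$
\langle B(w)\rangle_\phi^2\le\frac{\|w\|^2}{2W}\,\langle H_h-E_h\rangle_\phi . \tag{9}
$$

A bounded susceptibility is known to exclude continuous order in one dimension [14]. To obtain a power law we combine (9) with a complex rotation [15]. Put

$$
\Lambda=2t+4W,\qquad Q=3\sqrt{\Lambda/2W},\qquad\kappa=1/(2Q).
$$

Let $R\le L/2$ be a positive integer with $2hR^3\le\Lambda\kappa^2$. For $1\le r\le R$ define

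$$
w_x(r)=\frac\kappa2\Big[\log\frac R{\max(|x|,r)}\Big]_+,\qquad
V_r=e^{B(w(r))}=e^{\sum_xf_xS_x^z},\qquad f_x=w_x+w_{x-1}.
$$

Then

$$
|f_{x+1}-f_x|\le1,\qquad\sum_x(f_{x+1}-f_x)^2\le\frac{2\kappa^2}r,\qquad\|\partial_rw\|^2\le\frac{3\kappa^2}{4r}.
$$

Each bond term of (1) has norm at most $\Lambda$ and commutes with $S^z_x+S^z_{x+1}$. The Hermitian part of $V_r^{\pm1}H_hV_r^{\mp1}$ therefore differs from $H_h$ in norm by at most

$$
\Lambda\sum_x\big[\cosh(f_{x+1}-f_x)-1\big]+h\sum_x(\cosh f_x-1)\le\frac{2\Lambda\kappa^2}r+2hR^{1+\kappa}\le\frac{3\Lambda\kappa^2}r .
$$

Let $\psi$ be a normalized ground state of $H_h$. Then $\phi=V_r^{\pm1}\psi$ is an eigenvector of the transformed operator with eigenvalue $E_h$. Hence $\langle H_h-E_h\rangle_\phi\le3\Lambda\kappa^2/r$, and (9) gives

$$
\big|\partial_r\log\|V_r^{\pm1}\psi\|\big|=|\langle B(\partial_rw)\rangle_\phi|\le\frac{Q\kappa^2}{2r}.
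$$

Since $V_R=1$, integration yields $\|V_1^{\pm1}\psi\|\le R^{Q\kappa^2/2}$.

At $r=1$ we have $f_0=\kappa\log R$, and $f_y=0$ for $|y|>R$. So for $A=S_0^+$ and for $A=S_0^+S_y^-$ with $|y|>R$,

$$
|\langle\psi,A\psi\rangle|=R^{-\kappa}\,|\langle V_1\psi,AV_1^{-1}\psi\rangle|\le R^{-\kappa+Q\kappa^2}=R^{-\alpha}. \tag{10}
$$

For $h=0$ take $R=|y|-1$. Spin rotation invariance and (2) then give (b).

For small $h>0$ take the largest permitted $R$. The origin was arbitrary, so (10) gives $\mu(h)\le2R^{-\alpha}\le C'h^{\alpha/3}$ at $\beta=\infty$ for large $L$. Inserting this in (7) proves the energy bound in (c).

Finally, a ground state $\omega$ of the infinite chain has energy $2\ell e(0)+o(\ell)$ on $2\ell$ sites. Suppose that its dimerization has a limit point $d$. Using $\omega$ as a trial state for $H(0,\delta)$ gives $e(\delta)\le e(0)-\delta d$ for both signs of $\delta$. The energy bound forces $d=0$, which completes (c).

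**(v) The spin gap.** After the transformation $c_{x\downarrow}\to(-1)^xc^\dagger_{x\downarrow}$ the Hamiltonian becomes

$$
T\otimes1+1\otimes T-U\sum_x\bar n_x\otimes\bar n_x-2W\sum_xK_x\otimes K_x ,
$$

where $T$, $\bar n_x$ and $K_x$ are now real symmetric matrices for a single species. The $\bar n_x$ and $K_x$ act irreducibly at fixed particle number, so Lieb's spin-reflection argument [16] applies. It shows that the lowest state with $L/2$ particles of each species is unique and is a positive definite matrix. It also shows that the lowest energies of the sectors obey $E(n,n')\ge\frac12[E(n,n)+E(n',n')]$.

This state $\psi$ overlaps with a product of doubly occupied bonding orbitals, which is a positive semidefinite matrix. Hence $\psi$ is a singlet of spin and pseudospin. Every integer multiplet has a member in the sector $(L/2,L/2)$, and every half-integer multiplet has one in $(L/2+1,L/2)$. It follows that $\psi$ is the unique ground state in Fock space. We denote its energy by $E_0$.

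Let $\Delta$ be the first excitation energy with $L$ fermions, and let $P$ project on that level. The twist $\exp[(2\pi i/L)\sum_xx\,n_{x\uparrow}]$ and its inverse change the momentum of $\psi$ by $\pi$ [17]. Their average energy cost is at most $\frac12L\Lambda(2\pi/L)^2$. Thus $\Delta\le2\pi^2\Lambda/L$.

It remains to find a triplet in this level. Suppose that $PO_v\psi=0$ for all $v$. We show by induction that $P$ annihilates every product of operators $O_v$ applied to $\psi$.

Assume this for products of at most $k\ge1$ factors. Take any $O,O_1,\dots,O_k$ of the form $O_v$, and put

$$
Y=\prod_{j=1}^k(1+i\theta_jO_j),\qquad Y'=\prod_{j=1}^k(1+i\theta_j'O_j),
$$

with small real $\theta_j,\theta_j'$. Then

$$
PY\psi=0,\qquad POY\psi=i^k\theta_1\cdots\theta_k\,\chi,\qquad\chi=POO_1\cdots O_k\psi ,
$$

and similarly for $Y'$. Apply (5), in the limit $\beta\to\infty$, to

$$
\big\langle\psi,\;Y'^\dagger(1+\zeta'O^\dagger)\,e^{-\tau(H-E_0)}\,(1+\zeta O)Y\psi\big\rangle .
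$$

For $\tau\to\infty$ the ground state contributions to $Z_0Z_3-Z_1Z_2$ cancel. The coefficient of $e^{-\Delta\tau}$ gives

$$
\frac{\langle POY'\psi,POY\psi\rangle}{\langle Y'\psi,\psi\rangle\langle\psi,Y\psi\rangle}\ge0 .
$$

The denominator is close to 1, and the numerator equals $\|\chi\|^2\prod_j\theta_j\theta_j'$. We may choose this product negative, so $\chi=0$. This completes the induction.

The bilinears act irreducibly on the space of $L$ fermions, so we would have $P=0$, which is impossible. Hence $PO_v\psi\ne0$ for some unit vector $v$.

The same limit of (5) with $Y=Y'=1$ shows that $\langle PO_w\psi,PO_{w'}\psi\rangle\ge0$ for all $w,w'$. Completing $v$ to an orthonormal basis, we find

$$
\|PM\psi\|^2\ge\|PO_v\psi\|^2>0 .
$$

Since $M\psi$ has spin one, this proves (d).

**(vi) The constant 8.** Fix $U,W>0$ and $L\equiv0\pmod4$, set $\beta=\infty$, and let $t\to\infty$. For each spin the hopping has two zero modes, $\sqrt{2/L}\cos(\pi x/2)$ and $\sqrt{2/L}\sin(\pi x/2)$. They act as two effective sites, with bond operator $K'$ and staggered magnetization $M'$. The projections on the low-energy space are

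$$
K_x\to{\rm const}+(-1)^x\frac2LK',\qquad M_x+M_{x+1}\to\frac2LM' .
$$

First-order degenerate perturbation theory becomes exact in this limit. The filled sea contributes no bilinear term, because the only bilinear invariant under spin and pseudospin rotations is $K'$, which is odd under translation. What remains is the two-site version of (1) without hopping, with

$$
U'=2U/L,\qquad W'=4W/L .
$$

Its ground state is the covalent singlet. The operator $K'$ maps it to the ionic singlet, with excitation energy $U'$. The operator $M'$ maps it to the triplet, with excitation energy $4W'$. Both matrix elements have modulus 2. For every $\tau>0$, therefore,

$$
\lim_{t\to\infty}\frac{|\langle K_x(\tau);K_y\rangle|}{\langle(M_x+M_{x+1})(\tau)\,(M_y+M_{y+1})\rangle}=\exp\big[2(8W-U)\tau/L\big].
$$

So (2) fails for $0<U<8W$ and large $t$, and it is saturated in the limit at $U=8W$. ∎

The combination $U-8W$ found here is the amplitude for backward scattering between the two Fermi points. Its change of sign is what opens the spin gap in the weak-coupling renormalization group [4,5].

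In conclusion, the competition between the phonon-induced and the Hubbard interaction is decided in favor of the latter throughout the region $U\ge8W$. There the chain has no dimerization, no Néel order and no spin gap. The renormalization group predicts this only for $U,W\ll t$, whereas the theorem holds for all values of $U/t$ and $W/t$. The proof of (a) uses only that the lattice is bipartite. On a bipartite lattice with coordination number at most $z$ it therefore holds for $U\ge4zW$.

The result is restricted to spin 1/2 and to instantaneous phonons, and the exponent $\alpha$ is well below the expected value 1. We have not proved that the chain dimerizes for $U<8W$. At strong coupling the undimerized phase may well extend below this line.

**References**

[1] R.E. Peierls, *Quantum Theory of Solids*, Clarendon Press, Oxford (1955); W.P. Su, J.R. Schrieffer and A.J. Heeger, Phys. Rev. B 22, 2099 (1980)

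[2] E. Fradkin and J.E. Hirsch, Phys. Rev. B 27, 1680 (1983)

[3] D. Braak, F. Sievers and K. Ziegler, *Competition of Phonons and Magnetic Interaction in One-Dimensional Fermion Systems*, arXiv preprint (May 1994)

[4] G.T. Zimanyi, S.A. Kivelson and A. Luther, Phys. Rev. Lett. 60, 2089 (1988); H. Bakrim and C. Bourbonnais, arXiv:1502.01981

[5] M. Nakamura, K. Itoh and N. Muramoto, arXiv:cond-mat/0003419

[6] P. Sengupta, A.W. Sandvik and D.K. Campbell, Phys. Rev. B 67, 245103 (2003); M. Weber, F.F. Assaad and M. Hohenadler, arXiv:1504.05207

[7] T. Kennedy and E.H. Lieb, Phys. Rev. Lett. 59, 1309 (1987); E.H. Lieb and B. Nachtergaele, Phys. Rev. B 51, 4777 (1995)

[8] C. Rayudu, T. Misawa, A. Zhao and J. Takahashi, *Lee-Yang theorem for fermions*, arXiv:2609.23942

[9] F.F. Assaad, M. Imada and D.J. Scalapino, Phys. Rev. Lett. 77, 4592 (1996)

[10] T. Asano, J. Phys. Soc. Jpn. 29, 350 (1970); E.H. Lieb and A.D. Sokal, Commun. Math. Phys. 80, 153 (1981)

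[11] P. Brändén, Adv. Math. 216, 302 (2007)

[12] F.J. Dyson, E.H. Lieb and B. Simon, J. Stat. Phys. 18, 335 (1978); J. Fröhlich, R. Israel, E.H. Lieb and B. Simon, Commun. Math. Phys. 62, 1 (1978)

[13] E.H. Lieb, Phys. Rev. Lett. 73, 2158 (1994); A. Jaffe and F.L. Pedrocchi, Ann. Henri Poincaré 16, 189 (2015)

[14] L. Pitaevskii and S. Stringari, J. Low Temp. Phys. 85, 377 (1991); B.S. Shastry, J. Phys. A 25, L249 (1992); T. Momoi, arXiv:cond-mat/9602138

[15] O.A. McBryan and T. Spencer, Commun. Math. Phys. 53, 299 (1977); T. Koma and H. Tasaki, Phys. Rev. Lett. 68, 3248 (1992)

[16] E.H. Lieb, Phys. Rev. Lett. 62, 1201 (1989)

[17] E.H. Lieb, T. Schultz and D. Mattis, Ann. Phys. 16, 407 (1961); M. Yamanaka, M. Oshikawa and I. Affleck, Phys. Rev. Lett. 79, 1110 (1997)
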